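# Strict hyperuniformity of time-integrated stochastic Turing patterns under integral feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-integrated stochastic Turing patterns are known to be effectively hyperuniform: in the linear noise approximation, their intensive number variance falls as $1/R$ until it meets a positive floor. We identify when this floor vanishes, and we obtain the time-integrated structure factor exactly for a class of nonlinear activator–inhibitor models, in any dimension and at any population size. When the inhibitor is a continuous field with zero-order removal, the structure factor vanishes as $|\mathbf q|^4$ and the $1/R$ decay has no cutoff. This strict hyperuniformity needs neither a conserved population nor proximity to the Turing instability, and it is provably absent from snapshots.

---

*Introduction.*— The cells of a tissue are born, move and die one at a time, and the resulting noise can create structure of its own. In activator–inhibitor systems that fail Turing's instability criterion [1], it excites modes with a preferred wavelength and produces stochastic Turing patterns [2,3]. Because cells can respond to their cumulative exposure to a signal [4], the time integral of such a pattern matters as well as its snapshots. How uniform can this integral be over large distances?

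A strong answer would be hyperuniformity, meaning that the variance in a window grows more slowly than its volume [5]. Most known stochastic mechanisms conserve particle number together with the center of mass or higher multipoles [6,7], or use noise with tuned anticorrelations [8]. When conservation is only partial, nonlinearities can destroy the hyperuniformity predicted by linear theory [7].

Two recent works dispense with conservation. Agranov *et al.* [9] found that snapshots of a population competing for a diffusing resource approach hyperuniformity in a singular limit of diverging lifetime. Mukherjee and Shih [10], whose observables we adopt, showed that the intensive variance of time-integrated stochastic Turing patterns behaves as $\mathcal F+\mathcal G_{\rm eff}/R$ with $\mathcal F>0$. The crossover radius $R_c=\mathcal G_{\rm eff}/\mathcal F$ becomes large close to the Turing threshold. In both works the variance levels off at a finite scale for every admissible parameter value, and the theory, though supported by simulations, is linearized.

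Here we remove both the floor and the linearization. We first show, within linear theory, that $\mathcal F$ vanishes precisely when some variable integrates the population without noise. This is integral feedback, familiar from perfect adaptation in well-mixed systems [11,12]. We then solve a class of nonlinear spatial models that contains this case, and prove that $\mathcal F=0$ and $R_c=\infty$ throughout its subthreshold region. The same solution covers models with two discrete species, where $R_c$ can be made arbitrarily large without any Turing instability.

*Time-integrated configurations.*— Let $N_{\mathbf r}(t)$ be the number of activators at site $\mathbf r$ of a periodic $d$-dimensional hypercubic lattice of side $L\ge3$, with steady-state mean $n$. Define

$$
\Xi_{\mathbf r}(T)=\int_0^T\![N_{\mathbf r}(t)-n]\,dt,\qquad 
\overline S_{\mathbf q}=\lim_{T\to\infty}\frac{\langle|\tilde\Xi_{\mathbf q}(T)|^2\rangle}{L^dT},\tag{1}
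$$

where the tilde denotes the spatial Fourier transform. For the set $\Omega$ of sites in a ball of radius $R$, the intensive variance is

$$
{\rm var}(R;T)=\frac1{|\Omega|T}\Big\langle\Big[\sum_{\mathbf r\in\Omega}\Xi_{\mathbf r}(T)\Big]^2\Big\rangle ,\tag{2}
$$

and $\overline{\rm var}(R)$ is its limit as $T\to\infty$. The floor is $\mathcal F=\overline S_{\mathbf 0}$. We write $\Delta$ for the lattice Laplacian and $\lambda=\lambda_{\mathbf q}=2\sum_j(1-\cos q_j)$ for the eigenvalues of $-\Delta$.

*Origin of the floor.*— Consider first the linear noise approximation (LNA) for any number of species, with fluctuations $\boldsymbol\xi_{\mathbf r}$ and a stable reaction matrix $\mathcal R$. Let the stochastic reactions have mean rates $w_\alpha>0$ and stoichiometric vectors $\mathbf l_\alpha$. The floor of species $X$, derived in Ref. [10], can be written as

$$
\mathcal F^{(X)}=\sum_\alpha w_\alpha(\mathbf v\cdot\mathbf l_\alpha)^2,\qquad \mathbf v^{\mathsf T}\mathcal R=\mathbf e_X^{\mathsf T},\tag{3}
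$$

with $\mathbf e_X$ the unit vector of that species. It vanishes if and only if no stochastic reaction changes $I=\sum_{\mathbf r}\mathbf v\cdot\boldsymbol\xi_{\mathbf r}$. In that case $\dot I=\sum_{\mathbf r}\xi^{(X)}_{\mathbf r}$, so $I$ is a noiseless integrator of $X$.

If every reaction is stochastic, then $\mathcal R=\sum_\alpha\mathbf l_\alpha(\nabla w_\alpha)^{\mathsf T}$. A vanishing floor would give $\mathbf v^{\mathsf T}\mathcal R=0$, contradicting Eq. (3). The floor is therefore unavoidable in the class studied in Ref. [10]. Removing it requires a deterministic component, such as an abundant chemical secreted by discrete cells. The resource field of Ref. [9] is deterministic in this sense. From here on we do not use the LNA unless stated.

*Solvable activator–inhibitor models.*— Each site carries $N_{\mathbf r}$ activators and an inhibitor level $z_{\mathbf r}$ that changes in quanta of size $\epsilon$. The inhibitor acts through a nonlinear activity $u_{\mathbf r}=u(z_{\mathbf r},N_{\mathbf r})\in[0,1]$, which represses births and drives inhibitor transport. The event rates are:

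| Event | Activator (step $1$) | Inhibitor (step $\epsilon$) |
|---|---|---|
| Production at $\mathbf r$ | $b(1-u_{\mathbf r})$ | $\theta N_{\mathbf r}/\epsilon$ |
| Removal at $\mathbf r$ | $\gamma N_{\mathbf r}$ | $(s+\kappa u_{\mathbf r})/\epsilon$ |
| Transfer to each neighbor | $\mu N_{\mathbf r}$ | $(\nu u_{\mathbf r}+\sigma N_{\mathbf r})/\epsilon$ |

Here $b,\gamma,\theta,\mu,\nu>0$ and $s,\kappa,\sigma,\epsilon\geq0$. The constant $s$ is a zero-order removal rate, $\kappa$ is a leak, and $\sigma$ is an optional cross-diffusion. The case $\epsilon=0$ means that the inhibitor is continuous,

$$
\dot z_{\mathbf r}=\theta N_{\mathbf r}-s-\kappa u_{\mathbf r}+\Delta(\nu u+\sigma N)_{\mathbf r},\tag{4}
$$

while the activator remains discrete and noisy. In general $z$ can take either sign, like the excess of an inhibitor over an antagonist that sequesters it [12]. No linear combination of the two total populations is conserved.

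The balance conditions $\gamma n=b(1-\bar u)$ and $\theta n=s+\kappa\bar u$ give

$$
n=\frac{b(s+\kappa)}{\gamma\kappa+b\theta},\qquad \bar u=\frac{b\theta-\gamma s}{\gamma\kappa+b\theta}.\tag{5}
$$

We also set

$$
a_{\mathbf q}=\gamma+\mu\lambda,\quad k_{\mathbf q}=\kappa+\nu\lambda,\quad h_{\mathbf q}=\theta-\sigma\lambda,\quad D_{\mathbf q}=a_{\mathbf q}k_{\mathbf q}+bh_{\mathbf q},\tag{6}
$$

and write $\mathsf A,\mathsf K,\mathsf H,\mathsf D$ for the commuting lattice operators with these Fourier symbols.

We assume that $u$ is Lipschitz and that, for some constants $c_0,C_0>0$,

$$
0<\bar u<1,\qquad \min_{\mathbf q\in[-\pi,\pi]^d}D_{\mathbf q}>0,\qquad z\,[u(z,N)-\bar u]\ge c_0|z|-C_0(1+N).\tag{7}
$$

The mean-field stability matrix has determinant $(\partial_zu)D_{\mathbf q}$, so the second condition places the system below the Turing threshold. It is automatic when $\sigma=0$.

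The third condition holds for $u=f(z-\beta N)$, where $f$ is any Lipschitz function rising from $0$ at $-\infty$ to $1$ at $+\infty$. Taking $\beta>0$ makes the activator autocatalytic.

Under these assumptions there is a homogeneous steady state whose single-site third moments are bounded uniformly in $L$ (Supplemental Material, Sec. SI). Averages below refer to such a state.

*Large-scale structure.*— With $x=N-n$ and $y=u-\bar u$, the dynamics reads exactly

$$
dx=-(\mathsf Ax+by)\,dt+dM,\qquad dz=(\mathsf Hx-\mathsf Ky)\,dt+dM',\tag{8}
$$

where the martingales $M,M'$ are the compensated jumps of the two species. These equations do not close, because $y$ is nonlinear in $z$ and $N$. However, $y$ drops out of the combination $\mathsf K\,dx-b\,dz$. Integrating it gives

$$
\mathsf D\,\Xi(T)=\mathsf KM(T)-bM'(T)-\big[\mathsf Kx-bz\big]_0^T .\tag{9}
$$

The last term stays bounded in mean square, while the martingales grow as $\sqrt T$. Their covariances depend only on the mean event rates, which Eq. (5) fixes. We obtain (Sec. SII)

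$$
\boxed{\;\overline S_{\mathbf q}=\frac{2n\,a_{\mathbf q}k_{\mathbf q}^2+2\epsilon b^2\,[\theta n+(\nu\bar u+\sigma n)\lambda]}{D_{\mathbf q}^2}\;}\tag{10}
$$

and hence

$$
\mathcal F=\frac{2n\,(\gamma\kappa^2+\epsilon b^2\theta)}{(\gamma\kappa+b\theta)^2}.\tag{11}
$$

Equation (10) is exact for every $L$ and $d$, even with fewer than one activator per site. It does not depend on the shape of $u$. The floor has just two sources, the leak $\kappa$ and the discreteness $\epsilon$ of the inhibitor.

The martingale decomposition behind Eq. (9) is a standard tool for time integrals [13], and the cancellation resembles the gradient condition for lattice gases [14]. For well-mixed networks, nonlinear cases in which the LNA gives exact second moments [15] and the spectra of feedback circuits [16] have been studied before.

*Subsystem fluctuations.*— Because $D_{\mathbf q}>0$, Eq. (10) is analytic in $\mathbf q$, and the correlations of $\Xi$ decay exponentially. As $L\to\infty$, the surface-area expansion [5] gives (Sec. SIII)

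$$
\overline{\rm var}(R)=\mathcal F+\frac{\mathcal G_{\rm eff}}R+o(R^{-1}),\qquad 
\mathcal G_{\rm eff}=\frac1{\pi\omega_d}\int_{\mathbb R^d}\frac{\overline S_{\mathbf q}-\mathcal F}{|\mathbf q|^{d+1}}\,d\mathbf q .\tag{12}
$$

Here $\omega_d$ is the volume of the unit ball, and $\overline S_{\mathbf q}$ is extended periodically. At finite integration time,

$$
\Big|\sqrt{{\rm var}(R;T)}-\sqrt{\overline{\rm var}(R)}\Big|\le C\sqrt{|\Omega|/T},\tag{13}
$$

with $C$ independent of $L$, $R$ and $T$ (Sec. SII). The order of the limits $T\to\infty$ and $L\to\infty$ is therefore immaterial.

*Strict hyperuniformity.*— Now let the inhibitor be continuous and removed at zero order, so that $\epsilon=\kappa=0$ and $n=s/\theta$. Equations (10) and (12) give our main result:

$$
\boxed{\;\overline S_{\mathbf q}=\frac{2n\nu^2\lambda^2(\gamma+\mu\lambda)}{D_{\mathbf q}^2}\;\underset{\mathbf q\to0}{\simeq}\;\frac{2n\gamma\nu^2}{b^2\theta^2}|\mathbf q|^4,\qquad 
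\lim_{R\to\infty}R\,\overline{\rm var}(R)=\mathcal G_{\rm eff}\in(0,\infty).\;}\tag{14}
$$

The time-integrated activator is thus class-I hyperuniform, with no crossover. This holds for every admissible $u$ and all rate constants satisfying

$$
0<s<\frac{b\theta}{\gamma},\qquad 0\le\sigma<\sigma_c\equiv\frac{\gamma\nu+2\sqrt{\mu\nu b\theta}}{b}.
$$

By Eq. (13), a time $T\gg R^{d+1}$ suffices to see the $1/R$ law in a system of any size. We do not claim that this time is optimal.

The spectrum is that of a stochastic Turing pattern (Sec. SV). For $\sigma=0$ and $3b\theta\le16d^2\mu\nu$, it has a single interior peak as a function of $\lambda$, at a value $\lambda^*$ with

$$
2b\theta<\mu\nu\lambda^{*2}<3b\theta .
$$

If $b\theta<16\mu\nu$, raising $\sigma$ to $\sigma_c$ leads to a Turing instability, where the amplitude diverges as $\mathcal G_{\rm eff}\propto(\sigma_c-\sigma)^{-3/2}$. The distance to threshold thus controls the strength of the pattern, while the hyperuniformity persists at any distance.

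Time integration is essential. For every model in the class there is a constant $c>0$, independent of $L$ and $\Omega$, such that snapshots obey (Sec. SIV)

$$
{\rm Var}\sum_{\mathbf r\in\Omega}N_{\mathbf r}\ge c\,|\Omega| .\tag{15}
$$

The mechanism is visible in Eq. (4). An excess of activators in a region accumulates inhibitor there. That inhibitor can be cleared only by a later deficit of activators or by transport across the boundary. Over long times the bulk fluctuations cancel, and only the boundary contributes.

*Discrete inhibitors.*— For $\epsilon>0$, take $s=\sigma=0$ and $u=0$ for $z\le0$. Then $z/\epsilon$ is a nonnegative integer, and the model is an ordinary two-species particle system with no Turing instability at any diffusivities. Applying the Cauchy–Schwarz inequality to Eq. (11) gives

$$
\mathcal F\ge\frac{2n}{\gamma+\theta/\epsilon},\tag{16}
$$

with equality at $\kappa=\epsilon b$. A low floor therefore requires a high rate $\theta/\epsilon$ of inhibitor molecules produced per activator.

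Given such a rate, the scaling range has no upper limit. Setting $\nu=b\nu_0$ and $\epsilon=b^{-2}$ in fixed units gives $R_c\propto b^2$ as $b\to\infty$, while the activator density and the peak height stay finite (Sec. SV). Here the range grows because the floor falls, whereas in Ref. [10] it grows because the peak rises.

*Summary and conclusions.*— Time-integrated stochastic Turing patterns can be strictly hyperuniform at finite parameter values, although births and deaths inject noise at all wavelengths. We have established this for the full nonlinear dynamics, with bounds uniform in system size.

The result rests on two structural assumptions. The first is a noiseless, leak-free integrator. Equation (11) shows that it is necessary within our class, and Eq. (3) shows that it is necessary for any network within the LNA. In particular, the floor that Ref. [10] found for the Levin–Segel model cannot be tuned away.

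The second is that the same activity regulates births and drives inhibitor transport. This is what makes the models solvable, but the mechanism is more general. Keep $\epsilon=\kappa=0$, allow arbitrary activator kinetics, and replace $\nu u+\sigma N$ in Eq. (4) by any local quantity $J$. In any homogeneous steady state with $\langle z^2\rangle<\infty$, integrating Eq. (4) gives $\overline S_{\mathbf 0}=0$. It also gives

$$
\overline S_{\mathbf q}=(\lambda/\theta)^2\,\overline S^{(J)}_{\mathbf q}
$$

wherever the time-integrated spectrum of $J$ exists. Hyperuniformity follows if that spectrum is bounded. In the LNA this is true of every linearly stable model. Beyond the LNA, it remains to be proved outside the present class.

---

# Supplemental Material

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $d$, $u$ and the model parameters, but not on $L$, $\Omega$ or time.

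## SI. Steady state and uniform moment bounds

We use a Lyapunov argument [17], with spatial weights to make it uniform in $L$.

### A. Preliminary bounds

Start the process from $N=z=0$, so that its law is translation invariant at all times. Births can be generated by thinning Poisson processes of rate $b$, after which each activator hops and dies independently. Hence $N_{\mathbf r}(t)$ is dominated by a Poisson variable of mean $b/\gamma$, and each of its moments is bounded uniformly in $L$ and $t$.

All rates and velocities are bounded by affine functions of the activator numbers. The process therefore does not explode, $z$ has finite moments at finite times, and Dynkin's formula applies to polynomials. We denote the generator by $\mathcal L$.

Put $\mathsf Q=(\mathsf{AD})^{-1}$. The symbols of $\mathsf Q$, $\mathsf A^{-1}$ and $\mathsf D^{-1}$ are positive, periodic and real analytic, so their kernels on $\mathbb Z^d$ decay exponentially. The kernels on the torus are periodizations of these. There is thus an $\eta_0>0$ such that each kernel $g$ satisfies

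$$
\sum_{\mathbf r}|g_{\mathbf r}|\,e^{\eta_0\|\mathbf r\|}\le C,\tag{S1}
$$

where $\|\mathbf r\|$ is the graph distance to the origin on the torus.

### B. Weighted Lyapunov function

Let $w=\mathsf Az+\mathsf Hx$. By Eq. (8), $\mathcal Lw=-\mathsf Dy$. For $0<\eta\le\eta_0/2$, let $\Psi$ be multiplication by $\psi_{\mathbf r}=e^{-\eta\|\mathbf r\|}$, and define

$$
E=(\Psi w)\cdot\mathsf Q\,(\Psi w),\qquad Y=\sum_{\mathbf r}\psi_{\mathbf r}^2(1+N_{\mathbf r}).\tag{S2}
$$

The symbol of $\mathsf Q$ lies between two positive constants, so

$$
c\sum_{\mathbf r}\psi_{\mathbf r}^2w_{\mathbf r}^2\le E\le C\sum_{\mathbf r}\psi_{\mathbf r}^2w_{\mathbf r}^2 .
$$

Events originating at $\mathbf r$ have total rate at most $C(1+N_{\mathbf r})$. Each changes $w$ by a bounded amount, and only within distance two of $\mathbf r$. Therefore

$$
\mathcal LE\le-2\,w\cdot\phi+CY,\qquad \phi=\Psi\mathsf Q\Psi\mathsf Dy .\tag{S3}
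$$

We have $|y_{\mathbf r}|\le1$ and $|\psi_{\mathbf r'}/\psi_{\mathbf r}-1|\le e^{\eta\|\mathbf r-\mathbf r'\|}-1$. Together with Eq. (S1) and $\mathsf{AQD}=1$, these give

$$
\big|(\mathsf A\phi)_{\mathbf r}-\psi_{\mathbf r}^2y_{\mathbf r}\big|\le C_1\eta\,\psi_{\mathbf r}^2,\qquad |(\mathsf H\phi)_{\mathbf r}|\le C\psi_{\mathbf r}^2,\tag{S4}
$$

with $C_1$ independent of $\eta$ and $L$. Fix $\eta$ so that $C_1\eta\le c_0/2$. Since $w\cdot\phi=z\cdot\mathsf A\phi+x\cdot\mathsf H\phi$, the last condition in Eq. (7) yields

$$
\mathcal LE\le-c_0\sum_{\mathbf r}\psi_{\mathbf r}^2|z_{\mathbf r}|+CY\le-c_0|z_{\mathbf 0}|+CY.\tag{S5}
$$

### C. Third moments

An event at $\mathbf r$ changes $E$ by at most $C\psi_{\mathbf r}(1+\sqrt E)$. Now $\mathcal LE^2$ equals $2E\,\mathcal LE$ plus the rate-weighted sum of the squared jumps of $E$. Hence

$$
\mathcal LE^2\le-2c_0E|z_{\mathbf 0}|+C(1+E)Y.\tag{S6}
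$$

The relation $z=\mathsf A^{-1}(w-\mathsf Hx)$ with Eq. (S1), and the definition of $w$, give respectively

$$
z_{\mathbf 0}^2\le C(E+Y^2),\qquad E\le C\sum_{\mathbf r}\psi_{\mathbf r}^2\big[z_{\mathbf r}^2+(1+N_{\mathbf r})^2\big].
$$

Insert these into Eq. (S6). Apply Young's inequality to $Y^2|z_{\mathbf 0}|$, $Yz_{\mathbf r}^2$ and $Y(1+N_{\mathbf r})^2$, and Jensen's inequality to $Y^3$. For every $\delta>0$, with $c$ independent of $\delta$,

$$
\mathcal LE^2\le-c|z_{\mathbf 0}|^3+\delta\sum_{\mathbf r}\psi_{\mathbf r}^2|z_{\mathbf r}|^3+C_\delta\sum_{\mathbf r}\psi_{\mathbf r}^2(1+N_{\mathbf r})^3.\tag{S7}
$$

By translation invariance $\langle|z_{\mathbf r}|^3\rangle=\langle|z_{\mathbf 0}|^3\rangle$, and $\sum_{\mathbf r}\psi_{\mathbf r}^2\le C$. Taking $\delta$ small therefore gives

$$
\frac{d}{dt}\langle E^2\rangle\le-c\langle|z_{\mathbf 0}|^3\rangle+C .
$$

Since $E(0)\le C$, it follows that

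$$
\frac1T\int_0^T\langle|z_{\mathbf 0}(t)|^3\rangle\,dt\le C\qquad(T\ge1).\tag{S8}
$$

The time-averaged laws are thus tight. The process is Feller: its state space is discrete for $\epsilon>0$, and Eq. (S14) below gives continuity in the initial state for $\epsilon=0$. The Krylov–Bogoliubov theorem [18] states that any weak limit point of the time-averaged laws of a Feller process is stationary. Such a limit is translation invariant, and by Fatou's lemma it satisfies

$$
\langle|z_{\mathbf r}|^3\rangle+\langle N_{\mathbf r}^3\rangle\le C.\tag{S9}
$$

## SII. Structure factor of time-integrated configurations

### A. The limit $T\to\infty$

This subsection applies to any steady state with finite second moments, so uniqueness is not needed.

Averaging Eq. (8) gives $\mathsf A\langle x\rangle+b\langle y\rangle=0$ and $\mathsf H\langle x\rangle=\mathsf K\langle y\rangle$. Thus $\mathsf D\langle x\rangle=\mathsf D\langle y\rangle=0$. As $\mathsf D$ is invertible, $\langle N_{\mathbf r}\rangle=n$ and $\langle u_{\mathbf r}\rangle=\bar u$ exactly.

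The covariance of a compensated jump process is $T$ times the sum, over events, of the mean rate multiplied by the outer product of the jump. Activator births and deaths contribute $b(1-\bar u)+\gamma n=2\gamma n$, and hops contribute $-2\mu n\Delta$. Inhibitor reactions contribute $\epsilon(\theta n+s+\kappa\bar u)=2\epsilon\theta n$, and transfers contribute $-2\epsilon(\nu\bar u+\sigma n)\Delta$. No event changes both species. Hence

$$
\langle MM^{\mathsf T}\rangle=2nT\mathsf A,\qquad 
\langle M'M'^{\mathsf T}\rangle=2\epsilon T\,[\theta n-(\nu\bar u+\sigma n)\Delta],\qquad 
\langle MM'^{\mathsf T}\rangle=0.\tag{S10}
$$

This includes $\epsilon=0$, where $M'=0$.

Write Eq. (9) as $\Xi=\Xi^{\rm m}+\Xi^{\rm e}$, with

$$
\Xi^{\rm m}=\mathsf D^{-1}(\mathsf KM-bM'),\qquad \Xi^{\rm e}=-\mathsf D^{-1}[\mathsf Kx-bz]_0^T.\tag{S11}
$$

By Eq. (S10), $\langle|\tilde\Xi^{\rm m}_{\mathbf q}|^2\rangle/(L^dT)$ equals the right side of Eq. (10) at every $T$. By stationarity, the endpoint term $\Xi^{\rm e}$ has bounded mean square. It therefore does not contribute as $T\to\infty$, which proves Eq. (10).

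### B. Finite integration time

Equations (S1) and (S9) give $\langle(\Xi^{\rm e}_{\mathbf r})^2\rangle\le C$ uniformly in $L$ and $T$. The sum of $\Xi^{\rm e}$ over $\Omega$ thus has root mean square at most $C|\Omega|$. The sum of $\Xi^{\rm m}$ has root mean square exactly $[\,|\Omega|\,T\,\overline{\rm var}(R)]^{1/2}$. The triangle inequality gives Eq. (13).

## SIII. Population fluctuations in spherical windows

Let $\overline C_{\mathbf r}$ be the Fourier coefficients of Eq. (10). They decay exponentially and obey the sum rule $\sum_{\mathbf r}\overline C_{\mathbf r}=\mathcal F$. The correlations at finite $L$ are their periodizations. As $L\to\infty$,

$$
\overline{\rm var}(R)=\mathcal F-\sum_{\mathbf r\in\mathbb Z^d}\overline C_{\mathbf r}\,\frac{|\Omega\setminus(\Omega+\mathbf r)|}{|\Omega|}.\tag{S12}
$$

Write $\mathbf r=j\mathbf e$, with $\mathbf e$ a primitive lattice vector and $j\ge1$. Lattice lines parallel to $\mathbf e$ cross the perpendicular hyperplane with density $|\mathbf e|$. A line containing $m$ sites of $\Omega$ contributes $\min(m,j)$ sites to $\Omega\setminus(\Omega+\mathbf r)$.

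For large $R$, every line passing within $R-1$ of the center has $m\geq j$, and lines beyond $R$ have $m=0$. Consequently,

$$
|\Omega\setminus(\Omega+\mathbf r)|=\omega_{d-1}|\mathbf r|R^{d-1}[1+o(1)],\qquad \omega_0=1.
$$

Decomposing $\mathbf r$ into unit steps also bounds this count by $|\mathbf r|_1(2R+1)^{d-1}$. Dominated convergence in Eq. (S12) gives the expansion in Eq. (12), with

$$
\mathcal G_{\rm eff}=-\frac{\omega_{d-1}}{\omega_d}\sum_{\mathbf r}|\mathbf r|\,\overline C_{\mathbf r}.\tag{S13}
$$

The integral form follows by Fubini's theorem from the identity

$$
\int_{\mathbb R^d}\frac{1-\cos\mathbf q\cdot\mathbf r}{|\mathbf q|^{d+1}}\,d\mathbf q=\pi\omega_{d-1}|\mathbf r| .
$$

For $\epsilon=\kappa=0$, the integrand in Eq. (12) is positive almost everywhere, so $0<\mathcal G_{\rm eff}<\infty$.

## SIV. Instantaneous configurations

Couple two copies of the process as follows. Each event occurs in both copies at the smaller of its two rates, and in one copy alone at the excess rate. Let

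$$
\rho=\sum_{\mathbf r}\big(|N_{\mathbf r}-N'_{\mathbf r}|+|z_{\mathbf r}-z'_{\mathbf r}|\big)
$$

be their distance. All rates and velocities are local Lipschitz functions, and all jumps are bounded. Grönwall's inequality gives

$$
\langle\rho(t)\rangle\le\rho(0)\,e^{Ct}.\tag{S14}
$$

Write $N_\Omega=\sum_{\mathbf r\in\Omega}N_{\mathbf r}$, and let the first copy start with one extra activator in $\Omega$. By Eq. (8),

$$
\Big|\frac{d}{dt}\langle N_\Omega-N'_\Omega\rangle\Big|\le C\langle\rho(t)\rangle\le Ce^{Ct}.
$$

There is therefore a $\tau>0$, independent of $L$, $\Omega$ and the initial state, such that $\langle N_\Omega-N'_\Omega\rangle\ge1/2$ for all $t\le\tau$.

In the steady state, let $m_t$ be the conditional mean of $N_\Omega(\tau)$ given the history up to time $t\le\tau$. By the preceding bound and the Markov property, this martingale drops by at least $1/2$ at every death in $\Omega$. Such deaths occur at mean rate $\gamma n|\Omega|$. Hence

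$$
{\rm Var}\,N_\Omega\ge\langle(m_\tau-m_0)^2\rangle\ge\tfrac14\gamma n\tau\,|\Omega|,\tag{S15}
$$

which is Eq. (15).

## SV. Turing peak and limiting regimes

### A. Position of the peak

For $\epsilon=\kappa=\sigma=0$, the derivative of Eq. (14) with respect to $\lambda$ has the sign of

$$
2b\theta\gamma+3b\theta\mu\lambda-\mu\nu\gamma\lambda^2-\mu^2\nu\lambda^3 .
$$

By Descartes' rule this polynomial has exactly one positive root $\lambda^*$, which is a maximum. It satisfies

$$
\frac{\mu\nu\lambda^{*2}}{b\theta}=2+\frac{\mu\lambda^*}{\gamma+\mu\lambda^*}\in(2,3).\tag{S16}
$$

The root lies inside the band $0<\lambda<4d$ whenever $3b\theta\le16d^2\mu\nu$.

### B. Approach to the instability

For $\epsilon=\kappa=0$, set $\lambda_c=\sqrt{b\theta/\mu\nu}$ and $\delta=\sigma_c-\sigma$. Then

$$
D_{\mathbf q}=\mu\nu(\lambda-\lambda_c)^2+b\delta\lambda,\tag{S17}
$$

which is positive for all $\mathbf q$ when $\delta>0$.

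Suppose $\lambda_c<4$, so that $\nabla\lambda_{\mathbf q}\ne0$ on the surface $\lambda_{\mathbf q}=\lambda_c$. Integrating Eq. (12) over the level sets of $\lambda_{\mathbf q}$ gives $\mathcal G_{\rm eff}=\int W(\lambda)D^{-2}\,d\lambda$. The weight $W$ is integrable and independent of $\sigma$, and it is continuous and positive at $\lambda_c$.

The contribution away from $\lambda_c$ stays bounded as $\delta\to0$. Near $\lambda_c$, rescaling $\lambda-\lambda_c$ by $\sqrt\delta$ and using dominated convergence gives

$$
\mathcal G_{\rm eff}\simeq\frac{\pi W(\lambda_c)}{2\sqrt{\mu\nu}\,(b\lambda_c\delta)^{3/2}} .\tag{S18}
$$

### C. Crossover radius for a discrete inhibitor

Take $s=\sigma=0$, $\nu=b\nu_0$ and $\epsilon=b^{-2}$, with $\gamma,\mu,\theta,\kappa,\nu_0>0$ fixed. The activity $u=z/(1+z)$ for $z\ge0$, extended by zero to $z<0$, satisfies Eq. (7) for every $b$. Equation (10) becomes

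$$
\overline S_{\mathbf q}=\frac{2n\,a_{\mathbf q}(\kappa/b+\nu_0\lambda)^2+2\theta n/b^2+2\nu_0\bar u\lambda/b}{[a_{\mathbf q}(\kappa/b+\nu_0\lambda)+\theta]^2}.\tag{S19}
$$

As $b\to\infty$, we have $n\to\kappa/\theta$ and $\bar u\to1$, and the denominator is always at least $\theta^2$. The spectrum and its $\lambda$ derivative therefore converge uniformly, with

$$
\overline S_{\mathbf q}\to\frac{2\kappa}{\theta}\,\frac{a_{\mathbf q}\nu_0^2\lambda^2}{(a_{\mathbf q}\nu_0\lambda+\theta)^2}.
$$

By Eq. (12), $\mathcal G_{\rm eff}$ tends to a finite positive limit. Equation (11) gives $b^2\mathcal F\to2\kappa(\gamma\kappa^2+\theta)/\theta^3$. Hence $R_c/b^2$ tends to a positive constant.
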